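\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{probl}{Problem}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Mapping classes, conformal module and translation length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Oka Principle predicts that a continuous mapping defined on a Stein manifold can be deformed to a holomorphic one. Gromov \cite{G} proved this for a large class of targets. He also noted that it fails for mappings of annuli into the twice punctured plane, and proposed to measure the failure by the size of the annuli on which the deformation is still possible.

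The conformal module of the annulus $\{r<|z|<R\}$ is $\frac1{2\pi}\log\frac Rr$. For a free homotopy class $\hat e$ of loops in a complex manifold $Y$, let $\mathcal M(\hat e)$ be the supremum of the conformal modules of the annuli that can be mapped holomorphically into $Y$ in the class $\hat e$. This invariant goes back to Gorin and Lin \cite{GL}. In their work $Y$ is the space of monic polynomials of degree $n$ with simple zeros, and $\hat e$ is a conjugacy class $\hat b$ of braids. J\"oricke \cite{J1,J2} proved that
\begin{equation}\label{eqJ}
\mathcal M(\hat b)=\frac\pi2\,\frac1{h(\hat b)},
\end{equation}
where $h(\hat b)$ is the infimum of the topological entropies of the homeomorphisms that represent $\hat b$. Applications to the Oka Principle are given in \cite{J2,J3}.

Formula \eqref{eqJ} concerns holomorphic families of spheres with distinguished points. A double covering transfers it to tori with one distinguished point \cite[Chapter 9]{J2}. J\"oricke asked for a proof for fibers of any genus $g$ with any number $n$ of distinguished points \cite[Problem 9.2]{J2}. She also asked for a study of the invariant for ball quotients and for complements of algebraic hypersurfaces \cite[Problem 8.2]{J2}. The upper bound in \eqref{eqJ} comes from the Schwarz Lemma, so both questions lead to the following one.

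\smallskip
\noindent{\bf Problem.} {\it For which targets is the Schwarz Lemma the only obstruction to the Oka Principle on annuli?}
\smallskip

It is convenient to work on coverings. For $0<m<\infty$ put $S_m=\{z\in\mathbb C:|\Im z|<\frac m2\}$. The quotient $S_m/\mathbb Z$ is an annulus of conformal module $m$. Its core has length $\frac{\pi}{2m}$ in the hyperbolic metric of curvature $-4$. Let $\gamma$ be a biholomorphic automorphism of a complex Banach manifold $Z$ with Kobayashi distance $k_Z$. A {\it holomorphic annulus of module $m$ for $\gamma$} is a holomorphic mapping
$$
F:S_m\to Z\quad\mbox{with}\quad F(z+1)=\gamma(F(z)).
$$
The conformal module $\mathcal M(\gamma)$ is the supremum of the $m$ for which such a mapping exists. The translation length of $\gamma$ is $L(\gamma)=\inf_{x\in Z}k_Z(x,\gamma x)$. If $Z$ is the universal covering of $Y$ and $\gamma$ is a covering transformation corresponding to $\hat e$, then $\mathcal M(\gamma)=\mathcal M(\hat e)$. We put $\frac10=\infty$.

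\medskip
\noindent{\bf Main Theorem.} {\it Let $Z$ be the Teichm\"uller space of an arbitrary hyperbolic Riemann surface and $\gamma$ a modular transformation, or let $Z$ be a bounded convex domain in a complex Banach space and $\gamma$ a biholomorphic automorphism. Then
\begin{equation}\label{eqmain}
\mathcal M(\gamma)=\frac\pi2\,\frac1{L(\gamma)}.
\end{equation}
More precisely, let $m>0$ and $0<\theta<1$, and let $c:\mathbb R\to Z$ be a path with
$$
c(t+1)=\gamma(c(t)),\qquad k_Z(c(t),c(t'))\le\theta\,\frac{\pi}{2m}\,|t-t'|.
$$
Then there is a holomorphic annulus $F$ of module $m$ for $\gamma$ such that
\begin{equation}\label{eqshadow}
k_Z\big(F(z),c(\Re z)\big)\le\frac{30}{1-\theta}\,\log\frac8{1-\theta}\qquad\mbox{for all } z\in S_m.
\end{equation}}

Thus every loop that is shorter than the core of a given annulus is followed at bounded distance by a holomorphic mapping of this annulus. The bound depends only on the ratio of the two lengths. In particular it is independent of the genus, of the number of strands, and of the mapping class. To our knowledge \eqref{eqshadow} is new even for pseudo-Anosov braids.

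For surfaces of finite type the translation length equals the entropy. We obtain a solution of \cite[Problem 9.2]{J2}, and we also decide the borderline case.

\begin{thm}\label{thmbundle}
Let $\mathfrak m$ be a mapping class of a closed oriented surface of genus $g$ with $n$ distinguished points, $2g-2+n>0$, and let $h(\mathfrak m)$ be its entropy. An annulus of conformal module $m<\infty$ carries a holomorphic $(g,n)$-bundle with monodromy $\mathfrak m$ if and only if
$$
m\,h(\mathfrak m)<\frac\pi2,\qquad\mbox{or}\qquad m\,h(\mathfrak m)=\frac\pi2\ \mbox{ and $\mathfrak m$ is pseudo-Anosov.}
$$
In the second case the bundle is unique up to isomorphism and rotation of the annulus. In particular, each isotopy class of $(g,n)$-bundles over the circle with monodromy $\mathfrak m$ has conformal module $\frac\pi2\frac1{h(\mathfrak m)}$.
\end{thm}

The Main Theorem also gives the conformal module for ball quotients (Corollary \ref{corball}). For the other targets of \cite[Problem 8.2]{J2} the answer to the Problem is negative, even if a multiplicative constant is allowed.

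\begin{thm}\label{thmcounter}
There are complements $Y_j$ of algebraic curves in $\mathbb C^2$, and covering transformations $\gamma_j$ of their universal coverings, such that the $L(\gamma_j)$ lie between two positive constants while $\mathcal M(\gamma_j)\to0$.
\end{thm}

In \cite{J2} the lower bound in \eqref{eqJ} is proved for pseudo-Anosov braids by means of Teichm\"uller discs, and this argument works in any genus. Reducible braids are assembled there from small affine copies of their components. Our proof of the Main Theorem does not use a classification of mapping classes. We first construct a holomorphic strip that follows the path but is not equivariant. We then make it almost equivariant by averaging, and finally correct the remaining error. The first step uses Lempert's description of the Kobayashi distance of a convex domain \cite{Le}. The second is a variant of the contraction argument of Earle and Hamilton \cite{EH}. The third adapts a gluing method familiar from Oka theory \cite{G,Fo}.

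Section \ref{secpre} collects the prerequisites. Section \ref{secconvex} contains the construction for convex domains. In Section \ref{secmain} we apply it to the ball of Beltrami differentials and prove the Main Theorem. Theorems \ref{thmbundle} and \ref{thmcounter} are proved in Sections \ref{secbundle} and \ref{secother}.

\section{Convex domains, Teichm\"uller spaces, and entropy}\label{secpre}

The material of this section is known. We include short proofs of two lemmas in the form in which they will be used.

\smallskip
\noindent{\bf The Kobayashi distance.} We normalize it by $k_{\mathbb D}(0,r)=\artanh r$ on the unit disc $\mathbb D$. On $S_m$ it is given by the metric
\begin{equation}\label{eqstrip}
\frac{\pi}{2m}\,\frac{|dz|}{\cos(\frac\pi m\Im z)}.
\end{equation}
Holomorphic mappings do not increase it.

\smallskip
\noindent{\bf Convex domains.} Let $\Omega$ be a bounded convex domain in a complex Banach space $(V,\|\cdot\|)$, and put $k=k_\Omega$. The distance $k$ is computed by single discs (\cite{Le}, and \cite{DTV} in infinite dimension):
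\begin{equation}\label{eqlempert}
\parbox{0.8\textwidth}{\it If $\tanh k(y,y')<r<1$, there is a holomorphic mapping $\psi:\mathbb D\to\Omega$ with $\psi(0)=y$ and $\psi(r)=y'$.}
\end{equation}
For $y\in\Omega$ and $v\in V$ put
$$
\|v\|_y=\sup_\ell\frac{|\ell(y+v)-\ell(y)|}{\Re\ell(y)},
$$
where $\ell$ runs over the continuous complex affine functions on $V$ with $\Re\ell>0$ on $\Omega$. By the Hahn--Banach Theorem, $\|v\|_y\le1$ if and only if $y+\mathbb D\,v\subset\Omega$. Hence $\|\cdot\|_y$ is a norm, and
\begin{equation}\label{eqnorms}
\frac{\|v\|}{\diam\Omega}\le\|v\|_y\le\frac{\|v\|}{\dist(y,\partial\Omega)}.
\end{equation}

\begin{lemm}\label{lemconvex}
For $y,y'\in\Omega$ and $v\in V$ the following holds.
\begin{itemize}
\item[(a)] $\|v\|_{y'}\le e^{2k(y,y')}\|v\|_y$.
\item[(b)] $\|y'-y\|_y\le e^{2k(y,y')}-1$.
\item[(c)] If $\|v\|_y<1$, then $y+v\in\Omega$ and $\tanh k(y,y+v)\le\|v\|_y$.
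\item[(d)] Each ball $\{y\in\Omega:k(x,y)\le C\}$ is convex, is closed in $V$, and has positive distance from $\partial\Omega$.
\end{itemize}
\end{lemm}

\noindent{\bf Proof.} In the right half-plane, the hyperbolic disc of radius $d$ around $\xi+i\eta$ is the Euclidean disc with diameter $[e^{-2d}\xi,e^{2d}\xi]+i\eta$. The Schwarz Lemma for the functions $\ell$ therefore gives (a) and (b). For (c) use the disc $\zeta\mapsto y+\zeta v/\|v\|_y$. The convexity in (d) follows by taking convex combinations of the discs \eqref{eqlempert} with center $x$ and a common $r>\tanh C$. By (a), (c) and \eqref{eqnorms} the ball has distance at least $e^{-2C}\dist(x,\partial\Omega)$ from $\partial\Omega$. It is closed in $V$, since $k$ is continuous by (c). \hfill$\Box$

\smallskip
\noindent{\bf Teichm\"uller spaces.} For the following facts see \cite{GaL}. Let $X$ be any hyperbolic Riemann surface, and let $B(X)$ be the open unit ball in the Banach space of bounded measurable Beltrami differentials on $X$. For $\mu\in B(X)$ let $w^\mu$ be a quasiconformal homeomorphism of $X$ onto another Riemann surface with Beltrami differential $\mu$. If $K$ denotes the quasiconformal dilatation, then
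\begin{equation}\label{eqkB}
k_{B(X)}(\mu,\nu)=\tfrac12\log K\big(w^\mu\circ(w^\nu)^{-1}\big).
\end{equation}
A quasiconformal self-homeomorphism $\varphi$ of $X$ induces a biholomorphic automorphism $\varphi^*$ of $B(X)$. It takes $\mu$ to the Beltrami differential of $w^\mu\circ\varphi$.

Let $QC_0(X)$ be the normal subgroup of those $\varphi$ that are homotopic to the identity relative to the ideal boundary. Its cosets $\mathfrak m$ are the mapping classes. The Teichm\"uller space $\mathcal T(X)=B(X)/QC_0(X)$ is a complex Banach manifold, and the projection $\mu\mapsto[\mu]$ is holomorphic. The modular transformation of $\mathfrak m$ is given by $\mathfrak m^*[\mu]=[\varphi^*\mu]$, $\varphi\in\mathfrak m$. By the theorem of Royden \cite{R}, extended by Gardiner to all Riemann surfaces, $k_{\mathcal T(X)}$ is the Teichm\"uller distance. Since extremal quasiconformal mappings exist, this means that
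\begin{equation}\label{eqroyden}
k_{\mathcal T(X)}([\mu],\tau)=\min\{k_{B(X)}(\mu,\nu):[\nu]=\tau\}.
\end{equation}

\smallskip
\noindent{\bf Surfaces of finite type.} Let $X=\Sigma\setminus E$, where $\Sigma$ is closed of genus $g$, the set $E$ consists of $n$ distinguished points, and $2g-2+n>0$. The entropy $h(\mathfrak m)$ is the infimum of the topological entropies of the self-homeomorphisms of $(\Sigma,E)$ in the isotopy class $\mathfrak m$. Take a power $\mathfrak m^j$, $j\geq1$, that preserves each component of Thurston's decomposition. Let $\lambda(\mathfrak m)^j$ be the largest stretch factor of its pseudo-Anosov components, and put $\lambda(\mathfrak m)=1$ if there are none. We need the following results of Bers \cite{Be}. For the uniqueness of the axis see \cite[Expos\'e 12]{FLP}.
\begin{itemize}
\item[(B1)] $L(\mathfrak m^*)=\log\lambda(\mathfrak m)$.
\item[(B2)] Suppose $L(\mathfrak m^*)>0$. The infimum defining $L(\mathfrak m^*)$ is attained if and only if $\mathfrak m$ is pseudo-Anosov. In this case it is attained exactly on one geodesic line, the axis, on which $\mathfrak m^*$ acts as a translation.
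\end{itemize}

\begin{lemm}\label{lementropy}
$h(\mathfrak m)=L(\mathfrak m^*)$.
\end{lemm}

\noindent{\bf Proof.} On a compact surface of negative Euler characteristic, possibly with boundary, the least entropy in an isotopy class equals $\log\lambda$ (see \cite[Expos\'e 10]{FLP} and \cite[Section 2]{Ko}). Replace the points of $E$ by boundary circles, take a representative with this entropy, and collapse the circles again. Entropy does not increase under passage to a factor, so $h(\mathfrak m)\le\log\lambda(\mathfrak m)$.

For the opposite inequality, regard the points of $E$ as cone points of order $7$. The resulting orbifold is hyperbolic. A torsion free characteristic subgroup of finite index of its fundamental group defines a branched covering $\hat\Sigma\to\Sigma$ by a closed surface of genus at least two. Each homeomorphism $\varphi$ representing $\mathfrak m$ has a lift $\hat\varphi$. The components of Thurston's decomposition lift to surfaces of negative Euler characteristic. Periodic components lift to periodic ones, and pseudo-Anosov components lift to pseudo-Anosov ones. So the class of $\hat\varphi$ has the same number $\lambda$ as $\mathfrak m$. Since the fibers of the covering are finite, $h(\varphi)=h(\hat\varphi)$ by \cite[Theorem 17]{Bo}. Hence $h(\varphi)\ge\log\lambda(\mathfrak m)$, and the lemma follows from (B1). \hfill$\Box$

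\section{The lower bound for the conformal module. Convex domains}\label{secconvex}

In this section $\Omega\subset V$ is a bounded convex domain, $k=k_\Omega$, and $\gamma$ is a biholomorphic automorphism of $\Omega$. We allow an additive error in the condition on the path, so the path need not be continuous.

\begin{prop}\label{propmain}
Let $m>0$, $0<\theta<1$ and $b\ge0$. Suppose $c:\mathbb R\to\Omega$ satisfies $c(t+1)=\gamma(c(t))$ and
\begin{equation}\label{eqcoarse}
k(c(t),c(t'))\le\theta\,\frac\pi{2m}\,|t-t'|+b,\qquad t,t'\in\mathbb R.
\end{equation}
Put $N=\frac4{1-\theta}\big(3\log\frac8{1-\theta}+b\big)$. Then there is a holomorphic annulus $F$ of module $m$ for $\gamma$ with $k(F(z),c(\Re z))\le2N+1$ on $S_m$.
\end{prop}

Denote by $\mathcal K$ the set of holomorphic mappings $G:S_m\to\Omega$ with
$$
k(G(z),c(\Re z))\le2N\qquad\mbox{for all }z\in S_m.
$$
By Lemma \ref{lemconvex}(d) this set is convex and closed under uniform convergence. Since $\gamma$ is an isometry, $\mathcal K$ is invariant under the operator
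$$
(TG)(z)=\gamma^{-1}(G(z+1)).
$$
The holomorphic annuli for $\gamma$ are the fixed points of $T$.

\medskip
\noindent{\bf A holomorphic strip that follows the path.}

\begin{lemm}\label{lemstrip}
The set $\mathcal K$ is not empty.
\end{lemm}

\noindent{\bf Proof.} Only \eqref{eqcoarse} will be used, so after rescaling the variable we may assume that $m=\pi$. Put
$$
\sigma=\frac{1+\theta}2,\qquad\kappa=\frac1{1-\sigma},\qquad a=3\log(4\kappa).
$$
Then $N=2\kappa(a+b)$, and therefore $\theta N+2b<\sigma(N-2a)$. Consider the wider strip $S'=S_{\pi/\sigma}$ and the points $x_j=c(jN)$, $j\in\mathbb Z$. By \eqref{eqcoarse} and \eqref{eqstrip},
\begin{equation}\label{eqsteps}
2k(x_j,x_{j+1})<\sigma(N-2a)=2k_{S'}(0,N-2a).
\end{equation}
By \eqref{eqlempert} there are holomorphic mappings $\psi_j:S'\to\Omega$ with $\psi_j(0)=x_j$ and $\psi_j(N-2a)=x_{j+1}$.

We reparametrize the $\psi_j$ so that they become almost constant near the two ends of $S_\pi$. With the principal branch of the logarithm put
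$$
s(z)=\log(1+e^{z-a})-\log(1+e^{z-N+a}),\qquad z\in S_\pi.
$$
One checks on the real axis, and hence on $S_\pi$, that
\begin{equation}\label{eqsym}
s(N-z)=N-2a-s(z).
\end{equation}
Write $t=\Re z$. The numbers $e^{z-a}$ and $e^{z-N+a}$ lie on one ray in the right half-plane, and the second has the smaller absolute value. The imaginary parts of both logarithms lie between $0$ and $\Im z$. On this ray $|1+w|$ is at least $1$ and increases with $|w|$. It follows that
$$
s(z)\in S_\pi,\qquad|s(z)|\le e^{t-a},\qquad0\le\Re s(z)\le\log(1+e^{t-a}).
$$
Since $\cos\frac{\pi\sigma}2\ge1-\sigma$, formula \eqref{eqstrip} gives for $\zeta\in S_\pi$
$$
2k_{S'}(0,\zeta)\le\kappa|\zeta|,\qquad2k_{S'}(0,\zeta)\le\sigma|\Re\zeta|+\int_0^{\pi\sigma/2}\frac{du}{\cos u}\le\sigma|\Re\zeta|+\log(2\kappa).
$$
Consequently
\begin{equation}\label{eqs}
\begin{aligned}
2k_{S'}(0,s(z))&\le\kappa e^{t-a}&&\mbox{for all }t,\\
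2k_{S'}(0,s(z))&\le\sigma t+\log(4\kappa)&&\mbox{for }t\ge0.
\end{aligned}
\end{equation}
By \eqref{eqsym} the same bounds hold for $2k_{S'}(N-2a,s(z))$, with $t$ replaced by $N-t$.

Put $f_j(z)=\psi_j(s(z-jN))$, $z\in S_\pi$. For an integer $l$ define
\begin{equation}\label{eqseries}
G_0=f_l+\sum_{j>l}(f_j-x_j)+\sum_{j<l}(f_j-x_{j+1}).
\end{equation}
By \eqref{eqs}, Lemma \ref{lemconvex}(b) and \eqref{eqnorms}, the norms of the terms decrease geometrically, locally uniformly in $z$. So $G_0:S_\pi\to V$ is holomorphic. The right hand side of \eqref{eqseries} does not change when $l$ is replaced by $l+1$. Hence for given $z$ we may choose $l$ with $lN\le t\le(l+1)N$. After shifting the indices we may assume that $l=0$.

We estimate the two sums in the norm at the point $y=f_0(z)$. By \eqref{eqs},
$$
2k(y,x_0)\le\sigma t+\log(4\kappa),\qquad2k(y,x_1)\le\sigma(N-t)+\log(4\kappa).
$$
For $j\ge1$ put $t_j=jN-t\ge j-1$. By \eqref{eqsteps} and \eqref{eqs},
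$$
2k(y,x_j)\le\sigma t_j+\log(4\kappa),\qquad2k(x_j,f_j(z))\le\kappa e^{-t_j-a}\le1.
$$
We have $e^u-1\le2u$ on $[0,1]$. So Lemma \ref{lemconvex}(a) and (b) give
$$
\|f_j(z)-x_j\|_y\le4\kappa e^{\sigma t_j}\cdot2\kappa e^{-t_j-a}=8\kappa^2e^{-a}e^{-t_j/\kappa}.
$$
As $\sum_{j\ge0}e^{-j/\kappa}\le2\kappa$, the first sum in \eqref{eqseries} has $\|\cdot\|_y$-norm at most $16\kappa^3e^{-a}=\frac14$. For $j\le-1$ the same estimates hold with $x_{j+1}$ in place of $x_j$ and with $t_j=t-(j+1)N\ge|j|-1$.

We obtain $\|G_0(z)-y\|_y\le\frac12$. By Lemma \ref{lemconvex}(c) the point $G_0(z)$ lies in $\Omega$, and $k(G_0(z),y)<1$. Finally,
\begin{align*}
k(G_0(z),c(t))&\le1+k(y,x_0)+k(x_0,c(t))\\
&\le1+N+\tfrac12\log(4\kappa)+b\le2N.
\end{align*}
Hence $G_0\in\mathcal K$. \hfill$\Box$

\medskip
\noindent{\bf Almost equivariant strips.} The operator $T$ is not affine, and in general $\mathcal K$ is not compact. We use the following contraction property. It is important that the constant does not depend on the position of the points in $\Omega$.

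\begin{lemm}\label{lemcontr}
For $d>0$ and $0<\varepsilon<1$ there is a number $q<1$ with the following property. If the mutual $k$-distances of $x,y,y'\in\Omega$ are at most $d$, then
$$
\tanh k\big(\varepsilon x+(1-\varepsilon)y,\ \varepsilon x+(1-\varepsilon)y'\big)\le q\,\tanh k(y,y').
$$
\end{lemm}

\noindent{\bf Proof.} Let $\tanh k(y,y')<r<\tanh(d+1)$, and take $\psi$ as in \eqref{eqlempert}. For $|\zeta|\le\tanh(d+2)$ we have $k(x,\psi(\zeta))\le2d+2$, hence $\|\psi(\zeta)-x\|_x\le e^{4d+4}$. By Cauchy's estimate $\|\psi'\|_x\le\alpha$ on $[0,r]$, where $\alpha>0$ depends only on $d$. Put
$$
q=\frac\alpha{\alpha+\varepsilon},\qquad v=\frac{(1-\varepsilon)(\psi(r)-\psi(qr))}{\varepsilon qr}.
$$
Then $\|v\|_x\le\frac{\alpha(1-q)}{\varepsilon q}=1$. Therefore $\zeta\mapsto\varepsilon(x+\zeta v)+(1-\varepsilon)\psi(\zeta)$ maps $\mathbb D$ into $\Omega$. It takes $0$ to $\varepsilon x+(1-\varepsilon)y$ and $qr$ to $\varepsilon x+(1-\varepsilon)y'$. Now let $r$ decrease to $\tanh k(y,y')$. \hfill$\Box$

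\begin{lemm}\label{lemalmost}
For each $\varepsilon\in(0,1)$ there is $G\in\mathcal K$ with $\sup_{S_m}\|TG-G\|\le\varepsilon\diam\Omega$.
\end{lemm}

\noindent{\bf Proof.} Take $G_0\in\mathcal K$, and define $G_{j+1}=\varepsilon G_0+(1-\varepsilon)TG_j\in\mathcal K$ for $j\ge0$. Put $\delta_j=\sup_z\tanh k(G_{j+1}(z),G_j(z))$. Apply Lemma \ref{lemcontr} with $d=4N$ to the points $G_0(z)$, $TG_{j+1}(z)$ and $TG_j(z)$. Since $\gamma$ is an isometry, we get $\delta_{j+1}\le q\delta_j$, and so $\delta_j\le q^j$. By Lemma \ref{lemconvex}(b) and \eqref{eqnorms},
$$
\sup_{S_m}\|G_{j+1}-G_j\|\le\frac{2q^j}{1-q}\,\diam\Omega,\qquad j\ge1.
$$
Hence the $G_j$ converge uniformly to some $G\in\mathcal K$, and $G=\varepsilon G_0+(1-\varepsilon)TG$. Thus $G-TG=\varepsilon(G_0-TG)$. \hfill$\Box$

\medskip
\noindent{\bf Closing the annulus.} Consider the rectangles
$$
R=\{z\in S_m:-\tfrac14<\Re z<\tfrac54\},\qquad Q=R\cap(R-1)=\{z\in S_m:|\Re z|<\tfrac14\}.
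$$
For a plane domain $U$ let $H(U)$ be the Banach space of bounded holomorphic mappings $U\to V$, with the supremum norm $\|\cdot\|_U$. We need a solution of the First Cousin Problem that is small at the far ends of the rectangles.

\begin{lemm}\label{lemcousin}
For each $\eta>0$ there are bounded linear operators $f\mapsto f_+$ from $H(Q)$ to $H(R)$ and $f\mapsto f_-$ from $H(Q)$ to $H(R-1)$ such that
$$
f_++f_-=f\ \mbox{ on }Q,\qquad\|f_+\|_{Q+1}\le\eta\|f\|_Q,\qquad\|f_-\|_{Q-1}\le\eta\|f\|_Q.
$$
\end{lemm}

\noindent{\bf Proof.} Let $\chi$ be a smooth function of $\Re z$ that equals $1$ for $\Re z\le-\frac18$ and $0$ for $\Re z\ge\frac18$. For $f\in H(Q)$ put
$$
w(z)=\frac1\pi\iint_Q\frac{f(\zeta)\,\partial_{\bar\zeta}\chi(\zeta)}{z-\zeta}\,dm_2(\zeta),
$$
where $m_2$ is planar Lebesgue measure. Put $P_+f=\chi f-w$ on $R$ and $P_-f=(1-\chi)f+w$ on $R-1$, the products being extended by zero. These mappings are holomorphic, and their sum on $Q$ is $f$. The norms of the operators $P_\pm$ are bounded by a constant $\alpha$ depending only on $m$ and $\chi$.

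The closed rectangles $\bar Q-1$, $\bar Q$ and $\bar Q+1$ are disjoint. By Runge's Theorem there is a polynomial $p$ with $|p|\ge1$ on $\bar Q$ and $|p|\le\eta/\alpha$ on $\bar Q\pm1$. Put $f_\pm=p\cdot P_\pm(f/p)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{propmain}.} We first fix some constants. By \eqref{eqcoarse}, all values $G(z)$ with $G\in\mathcal K$ and $|\Re z|\le2$ lie in one Kobayashi ball $W$. Choose $\delta>0$ with $\dist(W,\partial\Omega)\ge3\delta$. The mappings $\gamma^{\pm1}$ are bounded. By Cauchy's estimates their first and second derivatives are bounded by a constant $\beta\geq1$ on the closed $\delta$-neighbourhood of $W$. Apply Lemma \ref{lemcousin} with $\eta=\frac1{4\beta}$, and let $\beta_1$ bound the norms of the two operators. Put
$$
\beta_2=2(1+\beta)\beta_1,\qquad\rho=\min\Big\{\delta,\frac1{2\beta\beta_2}\Big\}.
$$
Now use Lemma \ref{lemalmost} to choose $G\in\mathcal K$ with $\|TG-G\|_Q\le\frac{\rho}{2\beta_2}$.

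We look for $u\in H(R)$ with $\|u\|_R\le\rho$ and
\begin{equation}\label{eqclose}
(G+u)(z)=\gamma^{-1}\big((G+u)(z+1)\big),\qquad z\in Q.
\end{equation}
For $z\in R$ let $D(z)$ be the derivative of $\gamma^{-1}$ at $G(z)$. Its inverse is the derivative of $\gamma$ at the point $TG(z-1)\in W$. So $D^{\pm1}$ are holomorphic on $R$ and bounded by $\beta$. Equation \eqref{eqclose} can be written as
$$
\Lambda u=TG-G+\mathcal N(u),
$$
where for $z\in Q$
\begin{align*}
(\Lambda u)(z)&=u(z)-D(z+1)u(z+1),\\
\mathcal N(u)(z)&=\gamma^{-1}\big((G+u)(z+1)\big)-\gamma^{-1}(G(z+1))-D(z+1)u(z+1).
\end{align*}
We have $\mathcal N(0)=0$, and $\mathcal N$ has Lipschitz constant at most $\beta\rho$ on the ball $\|u\|_R\le\rho$.

Define $\Pi:H(Q)\to H(R)$ by $(\Pi f)(z)=f_+(z)-D(z)^{-1}f_-(z-1)$. For $z\in Q$,
$$
(\Lambda\Pi f)(z)=f(z)-D(z)^{-1}f_-(z-1)-D(z+1)f_+(z+1).
$$
Hence $\|\Lambda\Pi-{\rm Id}\|\le2\beta\eta=\frac12$. Therefore $\Pi_1=\Pi(\Lambda\Pi)^{-1}$ is a right inverse of $\Lambda$, of norm at most $\beta_2$. By the choice of $\rho$ and $G$, the mapping
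$$
u\mapsto\Pi_1\big(TG-G+\mathcal N(u)\big)
$$
takes the ball $\|u\|_R\le\rho$ into itself and has Lipschitz constant at most $\frac12$. Its fixed point $u$ solves \eqref{eqclose}.

Put $F(z+j)=\gamma^j((G+u)(z))$ for $z\in R$ and $j\in\mathbb Z$. By \eqref{eqclose} this is a well defined holomorphic annulus of module $m$ for $\gamma$. For $z\in R$ we have $\|u(z)\|_{G(z)}\le\frac13$ by \eqref{eqnorms}, and so $k(F(z),G(z))<1$. Thus the required estimate holds on $R$. It holds on $S_m$ because $F$ and $c$ are both equivariant. \hfill$\Box$

\section{Teichm\"uller spaces. Proof of the Main Theorem}\label{secmain}

We prove \eqref{eqshadow} first and then deduce \eqref{eqmain}. For convex domains \eqref{eqshadow} follows from Proposition \ref{propmain} with $b=0$. For a Teichm\"uller space we lift the path to the convex domain $B(X)$. The representative of the mapping class is chosen only after the path has been lifted.

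\smallskip
\noindent{\bf Lifting the path.} Let $Z=\mathcal T(X)$ and $\gamma=\mathfrak m^*$, and let $c$ be a path as in the Main Theorem. Put $v=\theta\frac\pi{2m}$ and take an integer $J\ge v$. Choose $\mu_0\in B(X)$ with $[\mu_0]=c(0)$. By \eqref{eqroyden} we can choose successively $\mu_1,\dots,\mu_J$ with
$$
[\mu_j]=c\big(\tfrac jJ\big),\qquad k_{B(X)}(\mu_{j-1},\mu_j)\le\tfrac vJ.
$$
Since $[\mu_J]=\mathfrak m^*[\mu_0]$, there is a homeomorphism $\varphi\in\mathfrak m$ with $\mu_J=\varphi^*\mu_0$. Extend the sequence to all $j\in\mathbb Z$ by $\mu_{j+J}=\varphi^*\mu_j$. The two displayed relations then hold for all $j$. Put $\tilde c(t)=\mu_{\lfloor Jt\rfloor}$. Then
$$
\tilde c(t+1)=\varphi^*\tilde c(t),\qquad k_{B(X)}(\tilde c(t),\tilde c(t'))\le v|t-t'|+1,
$$
and $k_Z([\tilde c(t)],c(t))\le1$. Proposition \ref{propmain} with $\Omega=B(X)$ and $b=1$ gives a holomorphic annulus $\tilde F$ of module $m$ for $\varphi^*$. Its projection $F=[\tilde F]$ is a holomorphic annulus for $\mathfrak m^*$, and
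$$
k_Z(F(z),c(\Re z))\le\frac8{1-\theta}\Big(3\log\frac8{1-\theta}+1\Big)+2\le\frac{30}{1-\theta}\log\frac8{1-\theta}.
$$
This proves \eqref{eqshadow}.

\smallskip
\noindent{\bf The upper bound for the conformal module.} This is the argument of \cite[Chapter 4]{J2}. If $F$ is a holomorphic annulus of module $m$ for $\gamma$, then
$$
L(\gamma)\le k_Z(F(0),F(1))\le k_{S_m}(0,1)=\frac\pi{2m}.
$$

\smallskip
\noindent{\bf The lower bound for the conformal module.} Suppose $L(\gamma)<\frac\pi{2m}$. Choose $x\in Z$ and $\theta<1$ with $k_Z(x,\gamma x)<\theta\frac\pi{2m}=k_{S_{m/\theta}}(0,1)$. There is a holomorphic mapping $\psi:S_{m/\theta}\to Z$ with $\psi(0)=x$ and $\psi(1)=\gamma x$. For convex domains this is \eqref{eqlempert}. For $\mathcal T(X)$ use \eqref{eqroyden} and project a disc from $B(X)$. The path
$$
c(t+j)=\gamma^j(\psi(t)),\qquad t\in[0,1],\ j\in\mathbb Z,
$$
satisfies the assumptions of the Main Theorem. So there is a holomorphic annulus of module $m$ for $\gamma$. The Main Theorem is proved. \hfill$\Box$

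\section{The conformal module of $(g,n)$-fiber bundles}\label{secbundle}

In this section we prove Theorem \ref{thmbundle}. A holomorphic $(g,n)$-bundle over an annulus $A$ is a proper holomorphic submersion of a complex surface onto $A$ whose fibers are closed Riemann surfaces of genus $g$, together with a complex curve that meets each fiber transversally in $n$ points. Its monodromy is a conjugacy class of mapping classes, and it determines the isotopy class of the bundle \cite[Section 9.2]{J2}.

Let $\mathcal T=\mathcal T(\Sigma\setminus E)$. We use the universal property of the Teichm\"uller curve over $\mathcal T$ \cite[Chapter XV]{ACG}. Each holomorphic family of marked surfaces of type $(g,n)$ is, by a unique isomorphism preserving the markings, the pull back of this curve under a unique holomorphic mapping to $\mathcal T$. The mapping class group acts on the Teichm\"uller curve by biholomorphic mappings that cover the modular transformations.

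\medskip
\noindent{\bf Proof of Theorem \ref{thmbundle}.} Let $A=S_m/\mathbb Z$. Lift a bundle over $A$ with monodromy $\mathfrak m$ to $S_m$ and mark its fibers suitably. Its classifying mapping is a holomorphic annulus $F$ of module $m$ for $\mathfrak m^*$. Conversely, given such an $F$, pull back the Teichm\"uller curve by $F$. Divide by the action of $\mathbb Z$ generated by the translation $z\mapsto z+1$ together with $\mathfrak m$. The result is a holomorphic bundle over $A$ with monodromy $\mathfrak m$, and each such bundle is recovered in this way from its $F$. (The substitution $z\mapsto-z$ exchanges $\mathfrak m$ and $\mathfrak m^{-1}$, so the sign convention for the monodromy does not matter.)

Put $L=L(\mathfrak m^*)$. By Lemma \ref{lementropy}, $L=h(\mathfrak m)$. By the Main Theorem a bundle exists if $mL<\frac\pi2$, and none exists if $mL>\frac\pi2$.

Let $mL=\frac\pi2$, and suppose $F$ is a holomorphic annulus of module $m$ for $\mathfrak m^*$. Then $k_{\mathcal T}(F(t),F(t'))\le L|t-t'|$ for real $t$ and $t'$. In particular the translation length is attained at each point $F(t)$. By (B2) the class $\mathfrak m$ is pseudo-Anosov, and $F(\mathbb R)$ lies on its axis. Identify the axis isometrically with $\mathbb R$, so that $\mathfrak m^*$ is the translation by $L$. Then $F|_{\mathbb R}$ has Lipschitz constant $L$ and satisfies $F(t+1)=F(t)+L$. This forces $F(t)=Lt+{\rm const}$. By the identity theorem $F$ is unique up to a real translation of $S_m$, that is, up to a rotation of $A$.

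Finally, let $\mathfrak m$ be pseudo-Anosov and $mL=\frac\pi2$. As in \cite{J2}, parametrize the Teichm\"uller disc through the axis by a holomorphic isometric embedding $F:S_m\to\mathcal T$ that takes $\mathbb R$ onto the oriented axis. The equality $F(z+1)=\mathfrak m^*F(z)$ holds on $\mathbb R$, and hence on $S_m$. \hfill$\Box$

\medskip
A holomorphic annulus in the space of monic polynomials of degree $n$ with simple zeros defines a holomorphic $(0,n+1)$-bundle. Hence for a reducible braid of positive entropy the supremum $\mathcal M(\hat b)$ in \eqref{eqJ} is never attained. For irreducible braids it is attained by \cite[Chapter 4]{J2}.

\section{Ball quotients and complements of algebraic curves}\label{secother}

We turn to the targets of \cite[Problem 8.2]{J2}. For an automorphism $\gamma$ of a bounded convex domain $\Omega$ put
$$
\tau(\gamma)=\lim_{j\to\infty}\tfrac1j\,k_\Omega(x,\gamma^jx).
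$$
The limit exists by subadditivity and does not depend on $x$. It is called the divergence rate in \cite{AB}. The conformal module can be computed from it, and hence from any single orbit.

\begin{cor}\label{corball}
For each biholomorphic automorphism $\gamma$ of a bounded convex domain,
$$
L(\gamma)=\tau(\gamma)\qquad\mbox{and}\qquad\mathcal M(\gamma)=\frac\pi2\,\frac1{\tau(\gamma)}.
$$
In particular the following holds.
\begin{itemize}
\item[(a)] Let $\gamma\in U(n,1)$ act on the unit ball of $\mathbb C^n$, or let $\gamma\in Sp(2g,\mathbb R)$ act on the Siegel space. Then $\mathcal M(\gamma)=\frac{\pi}{2\log r(\gamma)}$, where $r(\gamma)$ is the spectral radius of the matrix $\gamma$.
\item[(b)] For a quasiconformal self-homeomorphism $\varphi$ of a hyperbolic Riemann surface $X$, the automorphism $\varphi^*$ of $B(X)$ has conformal module $\pi\big(\lim_j\frac1j\log K(\varphi^j)\big)^{-1}$.
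\end{itemize}
\end{cor}

\noindent{\bf Proof.} Suppose $\tau(\gamma)<\theta\frac\pi{2m}$ with $\theta<1$. Then $c(t)=\gamma^{\lfloor t\rfloor}x$ satisfies \eqref{eqcoarse} for some $b$, and Proposition \ref{propmain} gives $\mathcal M(\gamma)\ge m$. Together with the upper bound for $\mathcal M(\gamma)$ this shows that $L(\gamma)\le\tau(\gamma)$. The opposite inequality follows from the triangle inequality.

In (a) we realize the Siegel space as the unit ball of symmetric matrices. In both cases the Cartan decomposition gives $k(0,\gamma0)=\artanh\|\gamma0\|=\log\|\gamma\|$, with operator norms. Hence $\tau(\gamma)=\log r(\gamma)$. For (b) use \eqref{eqkB} and the orbit of $0$. \hfill$\Box$

\medskip
For Theorem \ref{thmcounter} we use a loop that passes from one component of a complex curve to another. Such a passage adds nothing to the Kobayashi length, but it is impossible for a holomorphic annulus contained in the curve.

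\medskip
\noindent{\bf Proof of Theorem \ref{thmcounter}.} Put
$$
U=\{x\in\mathbb C:x\ne\tfrac12,\ x^2\notin\{0,2,-2,-4\}\},\qquad U'=\mathbb C\setminus\{-1,1,3\}.
$$
The functions $\pm(1+x^2)$ map $U$ into $U'$. Let $P(x,y)=y^2-(1+x^2)^2$. Choose an increasing sequence of finite sets $E_j\subset\mathbb C\setminus\{0\}$ with dense union, and put
$$
Y_j=\{(x,y)\in U\times U':P(x,y)\notin E_j,\ xP(x,y)\notin E_j\}.
$$
Each $Y_j$ is the complement of an algebraic curve in $\mathbb C^2$. It contains the two graphs $y=\pm(1+x^2)$ over $U$, which meet over $x=\pm i$.

Let $\omega$ be the loop over the circle $x=e^{it}$ that runs on the graph $y=1+x^2$ for $-\frac\pi2\le t\le\frac\pi2$, and on the other graph for $\frac\pi2\le t\le\frac{3\pi}2$. Let $\gamma_j$ be a corresponding covering transformation for $Y_j$. The graphs are holomorphic, so $L(\gamma_j)$ does not exceed the hyperbolic length of the unit circle in $U$. By projection to $U$, it is at least the length of the closed geodesic of $U$ homotopic to this circle.

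The $x$-component of $\omega$ has winding numbers $(1,1,0)$ around the points $(0,\frac12,\sqrt2)$. The $y$-component has winding numbers $(1,1,0)$ around $(-1,1,3)$.

Suppose $\mathcal M(\gamma_j)$ does not tend to zero. Then there is a fixed annulus $A$ and, for infinitely many $j$, a holomorphic mapping $(x_j,y_j):A\to Y_j$ in the class of $\omega$. By Montel's Theorem we may assume that $x_j$ and $y_j$ converge locally uniformly in the spherical metric to mappings $x$ and $y$. Neither limit is constant. Indeed, for a loop close to one point of the Riemann sphere, either the winding numbers around three given finite points are all equal, or at most one of them is non-zero. By Hurwitz's Theorem $(x,y)$ maps $A$ into $U\times U'$, and there it represents the class of $\omega$.

By Hurwitz's Theorem again, each of the functions $P(x,y)$ and $xP(x,y)$ on $A$ is constant or omits the dense set $\bigcup E_j$. By the open mapping theorem both are constant. Since $x$ is not constant, $P(x,y)\equiv0$. So $y\equiv1+x^2$ or $y\equiv-(1+x^2)$. As $x$ represents the unit circle in $U$, the winding numbers of $y$ around $(-1,1,3)$ are $(0,2,0)$ or $(2,0,0)$. This is a contradiction. \hfill$\Box$

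\medskip
Theorem \ref{thmbundle} covers all annuli of finite module. Over the punctured disc there are further restrictions, which involve the signs of Dehn twists (see \cite{ES,MM}). We have settled the borderline case only for surfaces of finite type, and leave the following question open.

\begin{probl}
Let $Z$ be the Teichm\"uller space of a surface of infinite type, or a bounded convex domain. For which $\gamma$ with $L(\gamma)>0$ is there a holomorphic annulus of module exactly $\frac\pi2\frac1{L(\gamma)}$?
\end{probl}

\begin{thebibliography}{DTV}

\bibitem[AB]{AB} L. Arosio, F. Bracci, {\it Canonical models for holomorphic iteration}, Trans. Amer. Math. Soc. 368 (2016), 3305--3339.

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. Griffiths, {\it Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem[Be]{Be} L. Bers, {\it An extremal problem for quasiconformal mappings and a theorem by Thurston}, Acta Math. 141 (1978), 73--98.

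\bibitem[Bo]{Bo} R. Bowen, {\it Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem[DTV]{DTV} S. Dineen, R. Timoney, J.-P. Vigu\'e, {\it Pseudodistances invariantes sur les domaines d'un espace localement convexe}, Ann. Scuola Norm. Sup. Pisa (4) 12 (1985), 515--529.

\bibitem[EH]{EH} C. Earle, R. Hamilton, {\it A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970, 61--65.

\bibitem[ES]{ES} C. Earle, P. Sipe, {\it Families of Riemann surfaces over the punctured disk}, Pacific J. Math. 150 (1991), 79--96.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach, V. Po\'enaru, {\it Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67, 1979.

\bibitem[Fo]{Fo} F. Forstneri\v c, {\it Stein manifolds and holomorphic mappings}, second edition, Springer, 2017.

\bibitem[GaL]{GaL} F. Gardiner, N. Lakic, {\it Quasiconformal Teichm\"uller theory}, Amer. Math. Soc., 2000.

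\bibitem[GL]{GL} E. Gorin, V. Lin, {\it On separable polynomials over commutative Banach algebras}, Dokl. Akad. Nauk SSSR 218 (1974), 505--508.

\bibitem[G]{G} M. Gromov, {\it Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem[J1]{J1} B. J\"oricke, {\it Braids, conformal module and entropy} (announcement), arXiv:1208.1405.

\bibitem[J2]{J2} B. J\"oricke, {\it Braids, conformal module and entropy}, arXiv:1412.7000. Numbers refer to the version in twelve chapters.

\bibitem[J3]{J3} B. J\"oricke, {\it Gromov's Oka principle, fiber bundles and the conformal module}, arXiv:2105.13938.

\bibitem[Ko]{Ko} T. Kobayashi, {\it Homeomorphisms of $3$-manifolds and topological entropy}, Osaka J. Math. 22 (1985), 289--297.

\bibitem[Le]{Le} L. Lempert, {\it La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

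\bibitem[MM]{MM} Y. Matsumoto, J. M. Montesinos-Amilibia, {\it Pseudo-periodic maps and degeneration of Riemann surfaces}, Lecture Notes in Math. 2030, Springer, 2011.

\bibitem[R]{R} H. Royden, {\it Automorphisms and isometries of Teichm\"uller space}, Ann. of Math. Studies 66, Princeton Univ. Press, 1971, 369--383.

\end{thebibliography}

\end{document}
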